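\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ad}{\underline{\mathrm{Ad}}}
\newcommand{\br}{[\ ,\ ]}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title{Braided-Lie Bracket and Hodge Star by Antipode Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Majid's theorem that every subcoalgebra $\CL$ of a coquasitriangular Hopf algebra $A$ is a braided-Lie algebra. Its bracket is given by the quantum Killing form and equals the braided adjoint action of the transmutation $B(A)$. We define this bracket on all comodules at once. One use of the antipode axiom then identifies it with the adjoint action, and the Jacobi and coalgebra axioms become instances of naturality. The resulting bialgebra map $U(\CL)\to B(A)$ is onto exactly when $\CL$ generates $A$. We also derive the general properties of Majid's Hodge star from a Plancherel formula.
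\end{abstract}

\maketitle

\section{Introduction}

Braided-Lie algebras were introduced in \cite{Ma:blie} as infinitesimal objects for quantum groups. They were later tied to Woronowicz's bicovariant calculi \cite{Wor} by Gomez and Majid \cite{GomMa}, and \cite{BegMa} has a textbook account. In his work on the Hodge star, Majid showed that every subcoalgebra of a coquasitriangular Hopf algebra $A$ is one \cite[Theorem~4.5]{Ma:hod}. The heart of this theorem is the formula
\[ \Ad(a\tens b)=b^0\,\CQ(a,b^1) \]
for the braided adjoint action of the transmutation $B(A)$, where $\CQ$ is the quantum Killing form and $b^0\tens b^1$ is the adjoint coaction. The proof there expands the braided antipode and two braided products, and simplifies the result in a page-long calculation with up to thirteen Sweedler factors. Two of the three braided-Lie axioms are then taken from diagrammatic results in \cite{Ma:blie,Ma:blin}.

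We start from the right-hand side instead. In a group, an identity $ab=ca$ tells us that $aba^{-1}=c$. The commutation relations of $B(A)$ are an identity of just this shape, with the Killing form bracket in the role of $c$. The adjoint action can therefore be read off by cancellation, without knowing any formula for the braided antipode. Moreover, the right-hand side makes sense with any comodule in the second slot, and it is natural in that comodule. Naturality with respect to the bracket itself is the Jacobi identity, and naturality with respect to the coproduct and counit is the coalgebra axiom. Section~2 carries this out with at most four Sweedler factors.

The identities that we use are known in some form, but we prove all of them. Braided commutativity of $B(A)$ is due to Majid \cite{Ma:bg}; see \cite[Sec.~5.5]{HanMa} for its crossed-module version. Our map $\tilde\Psi$ for a general comodule is the canonical half-braiding of the coend, as in \cite{BruVir,Sch}, and $\CQ$ is the Hopf pairing of the coend \cite{LyuMa,Lyu}. Parts (a) and (b) of Lemma~\ref{key} are computed in \cite{Ma:hod} for the adjoint comodule, in essentially the same way. What we contribute is the deduction of the whole theorem from these few identities. One clause also needs correcting. The map $U(\CL)\to B(A)$ is stated in \cite{Ma:hod} to be onto with no condition on $\CL$. This fails for $\CL=k1$ (Example~\ref{counter}), and we prove the exact criterion.

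The other central result of \cite{Ma:hod} is its Proposition~3.8, on the Hodge star $\sharp$ of a braided exterior algebra. It is obtained there from the diagrammatic Fourier inversion theorem of \cite{KemMa} and a super version of that theorem. Section~3, which is independent of Section~2, proves it directly from the Plancherel formula
\[ \<\sharp S\omega,\sharp\eta\>=\pm\mu\<\omega,\eta\>. \]
This again comes from cancelling an antipode, by the classical argument for integrals of Larson and Sweedler \cite{LarSwe}. Braided versions of that argument appear in \cite{KemMa,Lyu,BKLT}.

Throughout, $k$ is any field. Subscripts denote coproducts, $\Delta a=a_1\tens a_2$, and superscripts denote right coactions, $v\mapsto v^0\tens v^1$, iterated as $v^0\tens v^1\tens v^2$. Summations are suppressed, and $a_2^0$ means $(a_2)^0$. Statement numbers in \cite{Ma:hod} refer to the arXiv text.

\section{Braided-Lie algebras in coquasitriangular Hopf algebras}

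We first recall the objects that occur in the statement of the theorem. Nothing else from the theory of braided groups will be assumed.

\subsection{Transmutation and the braided-Lie axioms}

Let $(A,\CR)$ be a coquasitriangular Hopf algebra. Thus $\CR:A\tens A\to k$ is convolution-invertible and
\begin{gather}
\CR(ab,c)=\CR(a,c_1)\CR(b,c_2),\qquad \CR(a,bc)=\CR(a_1,c)\CR(a_2,b),\label{mult}\\
b_1a_1\,\CR(a_2,b_2)=\CR(a_1,b_1)\,a_2b_2.\label{qcom}
\end{gather}
Standard consequences are $\CR(a,1)=\CR(1,a)=\eps(a)$ and $\CR(Sa,Sb)=\CR(a,b)$. The braiding of the category $\CM^A$ of right comodules and the quantum Killing form are
\[ \Psi(v\tens w)=w^0\tens v^0\,\CR(v^1,w^1),\qquad \CQ(a,b)=\CR(b_1,a_1)\CR(a_2,b_2). \]
The transmutation $B=B(A)$ is the coalgebra $A$, with the same unit and with coaction and product
\begin{equation}\label{trans}
a^0\tens a^1=a_2\tens (Sa_1)a_3,\qquad a\bullet b=a^0b_2\,\CR(a^1,Sb_1).
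\end{equation}
It is a Hopf algebra in $\CM^A$ \cite{Ma:bg,Ma:book}. We write $\underline S$ for its antipode. For any comodule $V$ put
\[ T=(\id\tens\Psi)(\Delta\tens\id):B\tens V\to B\tens V\tens B. \]
Taking $V=B$, the braided adjoint action is the morphism $\Ad=\bullet(\bullet\tens\underline S)T$.

\begin{definition}\cite{Ma:blie}
Let $\CL$ be a coalgebra in $\CM^A$ with a morphism $\br:\CL\tens\CL\to\CL$, and put $\tilde\Psi=(\br\tens\id)(\id\tens\Psi)(\Delta\tens\id)$. Then $\CL$ is a \emph{braided-Lie algebra} if
\begin{align}
&\br(\id\tens\br)=\br(\br\tens\br)(\id\tens\Psi\tens\id)(\Delta\tens\id\tens\id),\tag{L1}\\
&\Psi\tilde\Psi=(\id\tens\br)(\Delta\tens\id),\tag{L2}\\
&\Delta\br=(\br\tens\br)(\id\tens\Psi\tens\id)(\Delta\tens\Delta),\qquad \eps\br=\eps\tens\eps.\tag{L3}
\end{align}
A braided Hopf algebra is \emph{$\Ad$-cocommutative} if (L2) holds for $\br=\Ad$.
\end{definition}

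The enveloping algebra $U(\CL)$ is the tensor algebra of $\CL$ modulo the ideal generated by the image of $\id-\tilde\Psi$. It is a bialgebra in the category, with $\Delta$ and $\eps$ extended multiplicatively from $\CL$ \cite{Ma:blie}.

\subsection{The bracket with an arbitrary comodule}

For every comodule $V$, define linear maps $\br:B\tens V\to V$ and $\tilde\Psi:B\tens V\to V\tens B$ by
\[ [a,v]=v^0\,\CQ(a,v^1),\qquad \tilde\Psi=(\br\tens\id)T. \]
The bracket is visibly natural in $V$, that is,
\begin{equation}\label{nat}
f([a,v])=[a,f(v)]\quad\text{for every comodule map } f.
\end{equation}

\begin{lemma}\label{key}
For all comodules $V,W$, and all $a\in B$ and $v\in V$:
\begin{itemize}
\item[(a)] $\tilde\Psi(a\tens v)=v^0\tens \CR(v^1,a_1)\,a_2\,\CR(a_3,v^2)$;
\item[(b)] $\Psi\tilde\Psi(a\tens v)=a_1\tens[a_2,v]$;
\item[(c)] the bracket on $V\tens W$ is $(\br\tens\br)(\id\tens\Psi\tens\id)(\Delta\tens\id\tens\id)$;
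\item[(d)] $\bullet\tilde\Psi=\bullet$ on $B\tens B$.
\end{itemize}
\end{lemma}

\begin{proof}
The adjoint coaction satisfies $a_2^0\tens a_1a_2^1=a_1\tens a_2$. Parts (a) and (b) follow by applying this to the right-hand sides of
\begin{align*}
\tilde\Psi(a\tens v)&=v^0\tens a_3^0\,\CR(v^1,a_1)\CR(a_2,v^2)\CR(a_3^1,v^3)
=v^0\tens a_3^0\,\CR(v^1,a_1)\CR(a_2a_3^1,v^2),\\
\Psi\tilde\Psi(a\tens v)&=a_2^0\tens v^0\,\CR(v^1,a_2^1)\CR(v^2,a_1)\CR(a_3,v^3)
=a_2^0\tens v^0\,\CR(v^1,a_1a_2^1)\CR(a_3,v^2).
\end{align*}
The first line starts from the definitions, the second starts from (a), and each then uses (\ref{mult}).

For (c), equation (\ref{mult}) gives $\CQ(a,bc)=\CR(b_1,a_1)\CQ(a_2,c)\CR(a_3,b_2)$. Put $b=v^1$ and $c=w^1$ and compare with (a). This shows that the bracket on $V\tens W$ is $(\id\tens\br)(\tilde\Psi\tens\id)$, which is the stated map.

For (d), we first solve (\ref{trans}) for the original product:
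\begin{equation}\label{undo}
a^0\bullet b_2\,\CR(a^1,b_1)=a^0b_3\,\CR(a^1,b_1Sb_2)=ab.
\end{equation}
Now use (a), (\ref{undo}), (\ref{mult}) and (\ref{qcom}) in turn:
\begin{align*}
\bullet\tilde\Psi(a\tens b)&=b^0\bullet a_2\,\CR(b^1,a_1)\CR(a_3,b^2)=b^0a_1\,\CR(a_2,b^1)\\
&=b_2a_1\,\CR(a_2,b_3)\CR(a_3,Sb_1)=\CR(a_1,b_2)\,a_2b_3\,\CR(a_3,Sb_1).
\end{align*}
Since $\CR(a_1,b_2)=\CR(Sa_1,Sb_2)$, the last expression is $a_2b_2\,\CR((Sa_1)a_3,Sb_1)=a\bullet b$.
\end{proof}

\begin{theorem}\label{main}
{\rm (cf.\ \cite[Theorem~4.5]{Ma:hod})}
Let $A$ be a coquasitriangular Hopf algebra. Its transmutation $B(A)$ is $\Ad$-cocommutative, with
\[ \Ad(a\tens b)=[a,b]=b^0\,\CQ(a,b^1). \]
With this bracket, $A$ and each of its subcoalgebras $\CL$ are braided-Lie algebras in $\CM^A$. The inclusion of $\CL$ extends to a morphism $U(\CL)\to B(A)$ of bialgebras in $\CM^A$, which is onto if and only if $\CL$ generates the algebra $A$.
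\end{theorem}

\begin{proof}
Coassociativity and naturality of $\Psi$ with respect to $\Delta$ give $(T\tens\id)T=(\id\tens\id\tens\Delta)T$. Applying the bracket to the first two factors, we get $(\tilde\Psi\tens\id)T=(\id\tens\Delta)\tilde\Psi$. Hence, by Lemma~\ref{key}(d) and the antipode axiom,
\[ \Ad=\bullet(\bullet\tens\underline S)(\tilde\Psi\tens\id)T
=\bullet(\bullet\tens\underline S)(\id\tens\Delta)\tilde\Psi
=(\id\tens\eps)\tilde\Psi=\br. \]
In particular, $\br:B\tens B\to B$ is a comodule map.

Axiom (L2), and with it $\Ad$-cocommutativity, is Lemma~\ref{key}(b). By Lemma~\ref{key}(c), axiom (L1) is (\ref{nat}) for $f=\br$, and the first half of (L3) is (\ref{nat}) for $f=\Delta$. The second half is (\ref{nat}) for $f=\eps$, since $\CQ(a,1)=\eps(a)$.

A subcoalgebra $\CL$ is a subcomodule by (\ref{trans}). It is therefore closed under the bracket and inherits the axioms. By Lemma~\ref{key}(d), its inclusion extends to a morphism of algebras $U(\CL)\to B$. This respects $\Delta$ and $\eps$, since these are multiplicative and it respects them on $\CL$.

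Finally, for subcoalgebras $C,C'$ of $A$, equations (\ref{trans}) and (\ref{undo}) show that $C\bullet C'=CC'$, which is again a subcoalgebra. By induction, $\CL$ has the same powers for both products. So the image of $U(\CL)$ is the subalgebra of $A$ generated by $\CL$.
\end{proof}

\begin{example}\label{counter}
The generating condition holds for $\CL=A$ and for the matrix subcoalgebra of $k_q[SL_2]$, but it cannot be dropped. Take $A=k[s,t]$ with $s,t$ primitive and $\CR=\eps\tens\eps$, so that $B(A)=A$. For $\CL=k1$, the algebra $U(\CL)$ is a polynomial ring in one variable, which has no surjection onto $k[s,t]$.
\end{example}

\section{Plancherel formula and the Hodge star}

Here $A$ is any Hopf algebra with bijective antipode, and $\Psi$ is the braiding of its category of right crossed modules. We work on left-invariant forms. The results pass to all forms because the operators involved are extended as bimodule maps.

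\subsection{Braided exterior algebras with a metric}

Let $\Lambda^1$ be a finite-dimensional crossed module. Let $\Lambda=B_-(\Lambda^1)$ be its tensor algebra modulo the kernels of the braided antisymmetrizers; in degree $2$ the kernel is $\ker(\id-\Psi)$. This is a graded Hopf algebra for the braiding $\Psi_{sup}(x\tens y)=(-1)^{|x||y|}\Psi(x\tens y)$, and $\Lambda^1$ is primitive \cite{Ma:dbos,Ma:book}. In this section $S$ denotes the antipode of $\Lambda$. As in any braided Hopf algebra, $S(xy)=\cdot\,\Psi_{sup}(Sx\tens Sy)$.

We make the assumptions of \cite[Definition~3.7]{Ma:hod}. First, $\Lambda$ has a top degree $n$, and $\Lambda^n=k\Vol$ is a trivial crossed module, meaning that $\Vol$ is central and bi-invariant. Let $\int:\Lambda\to k$ take the coefficient of $\Vol$. Second, there is a bi-invariant metric, that is, a nondegenerate morphism $g:k\to\Lambda^1\tens\Lambda^1$. It is \emph{quantum symmetric} if its product in $\Lambda^2$ vanishes, or equivalently if $\Psi g=g$.

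The metric identifies $\Lambda^{1*}$ with $\Lambda^1$. The duality between $B_-(\Lambda^{1*})$ and $B_-(\Lambda^1)$ \cite{Ma:dbos} then becomes a nondegenerate Hopf pairing on $\Lambda$. This pairing is a morphism, distinct degrees are orthogonal, and
\[ \<xy,z\>=\<y,z_1\>\<x,z_2\>,\qquad \<x,yz\>=\<x_2,y\>\<x_1,z\>,\qquad \<Sx,y\>=\<x,Sy\>. \]
Its coevaluation is $\exp=\sum_I e_I\tens f_I$, for bases with $\<f_I,e_J\>=\delta_{IJ}$. The component in $\Lambda^m\tens\Lambda^m$ is written $\exp_m$. Thus $\exp_0=1\tens1$, $\exp_1=g$ and $\exp_n=\mu\Vol\tens\Vol$, which defines the scalar $\mu$.

The Hodge star and its companion are the Fourier transforms
\[ \sharp\omega=({\textstyle\int}\tens\id)\big((\omega\tens1)\exp\big),\qquad
\sharp^\star\omega=({\textstyle\int}\tens\id)\big((\omega\tens1)\Psi^{-1}\exp\big). \]
In \cite{Ma:hod}, $\sharp^\star$ is written with $\Psi_{sup}^{-1}$ and a sign that compensates for it. The map $\sharp:\Lambda^m\to\Lambda^{n-m}$ is a morphism of crossed modules, and it is characterised by
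\begin{equation}\label{star}
\<\sharp\omega,\eta\>=\int\omega\eta.
\end{equation}

\subsection{Cancellation against the volume form}

Everything rests on the following identity for $\Delta\Vol=\Vol_1\tens\Vol_2$.

\begin{lemma}\label{int}
For $\omega\in\Lambda^m$,
\[ \Big(\int (S\omega)\Vol_1\Big)\Vol_2=(-1)^{mn}\omega=\Vol_1\int\Vol_2\,S\omega. \]
\end{lemma}

\begin{proof}
Work in the braided tensor product algebra $\Lambda\tens\Lambda$. The antipode axiom gives $1\tens\omega=(S\omega_1\tens1)\Delta\omega_2$ and $\omega\tens1=(\Delta\omega_1)(1\tens S\omega_2)$. Since $\Delta$ is multiplicative and $x\Vol=\eps(x)\Vol=\Vol\,x$, it follows that
\[ (1\tens\omega)\Delta\Vol=(S\omega\tens1)\Delta\Vol,\qquad (\Delta\Vol)(\omega\tens1)=(\Delta\Vol)(1\tens S\omega). \]
Apply $\int\tens\,\id$ to the first equation and $\id\tens\int$ to the second. On the left-hand sides, only the terms $\Vol\tens1$ and $1\tens\Vol$ of $\Delta\Vol$ contribute, respectively. Each gives $(-1)^{mn}\omega$, because $\Vol$ spans a trivial crossed module.
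\end{proof}

\begin{proposition}\label{hodge}
{\rm (cf.\ \cite[Proposition~3.8]{Ma:hod})}
We have $\mu=\<\Vol,\Vol\>^{-1}\in k^\times$ and
\begin{equation}\label{planch}
\<\sharp S\omega,\sharp\eta\>=(-1)^{mn}\mu\<\omega,\eta\>,\qquad \omega,\eta\in\Lambda^m.
\end{equation}
The map $\sharp$ is invertible and $\sharp S=(-1)^nS\sharp$. In degrees $m=0,1,n-1,n$ we have $S=(-1)^m$. If $g$ is quantum symmetric, then also $\sharp^\star=\sharp$ and $\sharp^2=\mu$ in these degrees.
\end{proposition}

\begin{proof}
The definition of $\exp_n$ gives $\mu\<\Vol,\Vol\>=1$, so $\int x=\mu\<\Vol,x\>$ for all $x$. Hence (\ref{star}) and the pairing axioms give $\sharp\eta=\mu\Vol_1\<\Vol_2,\eta\>$. Substituting this into $\<\sharp S\omega,\sharp\eta\>=\int(S\omega)\sharp\eta$ and using Lemma~\ref{int}, we obtain (\ref{planch}). So $\sharp$ is injective, and hence invertible.

For $\omega\in\Lambda^m$ and $\eta\in\Lambda^{n-m}$, evaluate $(\int(S\omega)\Vol_1)(\int\Vol_2\,S\eta)$ by each half of Lemma~\ref{int}. This gives
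\[ (-1)^{mn}\int\omega\,S\eta=(-1)^{(n-m)n}\int(S\omega)\eta. \]
By (\ref{star}) and self-adjointness of $S$, this says that $\sharp S=(-1)^nS\sharp$. As $S=(-1)^m$ in degrees $0,1$, the same then holds in degrees $n,n-1$.

Now let $g$ be quantum symmetric, so that $\exp_0$ and $\exp_1$ are fixed by $\Psi$. For $m=0,1$, equation (\ref{planch}) says that $\sharp$ rescales the pairing by a nonzero constant. Hence $\exp_{n-m}$ is a multiple of $(\sharp\tens\sharp)\exp_m$. Since $\sharp$ is a morphism, this too is fixed by $\Psi$. Therefore $\sharp^\star=\sharp$ in the four stated degrees.

It remains to compute $\sharp^2$. In degrees $0$ and $n$, use $\sharp1=\mu\Vol$ and $\sharp\Vol=1$. For degree $1$, let $\omega,\eta\in\Lambda^1$ and write $\Psi(\omega\tens\eta)=\eta'\tens\omega'$, with summation understood. The product of $g$ is zero, and pairing it with $\omega\eta$ gives $\<\omega,\eta\>=\<\eta',\omega'\>$. Next, $S$ acts by the known signs on $\sharp\omega$, on $\eta$ and on their product. So the formula for $S(xy)$ and naturality of $\Psi$ give $(\sharp\omega)\eta=(-1)^{n-1}\eta'\,\sharp\omega'$. By (\ref{star}) and (\ref{planch}),
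\[ \<\sharp^2\omega,\eta\>=\int(\sharp\omega)\eta=(-1)^{n-1}\<\sharp\eta',\sharp\omega'\>=\mu\<\eta',\omega'\>=\mu\<\omega,\eta\>. \]
Thus $\sharp^2=\mu$ on $\Lambda^1$, and therefore also on $\sharp\Lambda^1=\Lambda^{n-1}$.
\end{proof}

\begin{example}
For the three-dimensional calculus on $k(S_3)$, it is found in \cite[Example~3.10]{Ma:hod} that $n=4$, $\mu=-1$ and $\sharp=-S$ on $\Lambda^2$. So $\sharp$ is self-adjoint on $\Lambda^2$, and (\ref{planch}) reduces to $\sharp^3=\id$ there. This agrees with the direct computation in that example.
\end{example}

\end{document}
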